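# Scattering at the optimal Sobolev regularity for the radial defocusing wave equation outside a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+|u|^{p-1}u=0$ outside the unit ball of $\mathbb R^3$, with Dirichlet condition and radial data. For every $p>(1+\sqrt{17})/2$ we prove large-data global well-posedness and scattering in $\dot H^s\times\dot H^{s-1}$ when $\frac12-\frac1p\le s\le \frac32-\frac2{p-1}$ and $s<1$. The lower endpoint is optimal. The proof also applies on $\mathbb R^3$ at the critical regularity. There it extends Dodson's radial scattering theorem below the cubic power and makes its bounds explicit.

## 1. Introduction

Let $F(u)=|u|^{p-1}u$. We consider
$$u_{tt}-\Delta u+F(u)=0,\qquad \vec u(0)=(u_0,u_1),\qquad \vec u=(u,u_t), \tag{1.1}$$
on $\Omega_1=\{|x|>1\}\subset\mathbb R^3$ with the Dirichlet condition, or on $\Omega_0=\mathbb R^3$. All functions are real and radial. Let $\mathcal H^s=\dot H^s_{D,\rm rad}\times\dot H^{s-1}_{D,\rm rad}$, defined spectrally, and let $S(t)$ be the free flow.

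A *solution* has $\vec u\in C_t\mathcal H^s$, has $F(u)$ locally integrable up to the boundary, and satisfies (1.1) against smooth compactly supported test functions that vanish on the boundary. It *scatters* if $S(-t)\vec u(t)$ converges in $\mathcal H^s$ as $t\to\pm\infty$. Put
$$s_0=\tfrac12-\tfrac1p,\qquad s_1=\tfrac12-\tfrac1{p+1},\qquad s_c=\tfrac32-\tfrac2{p-1},\qquad p_*=\tfrac{1+\sqrt{17}}2\approx2.56 .$$
The condition $p>p_*$ is equivalent to $s_1<s_c$.

### Previous results

On $\Omega_1$, global well-posedness below the energy space was proved by Xu and Yang [XY] for $p=3$, $s>\frac34$, and by Xu, Yang and You [XYY] for $3<p<5$ and $s$ near $1$. The best results are those of Lin [L], for $p=3$ and $\frac12\le s\le\frac34$, and of Xu [X], for $3<p<5$ and $s=s_c$. None of these papers proves large-data scattering or goes below $s_c$. Regular radial solutions with energy-supercritical powers are studied in [DA].

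On $\mathbb R^3$, Dodson [D1, D2] proved global well-posedness and scattering in $\mathcal H^{s_c}$ for $3\le p<5$, with a non-explicit spacetime bound. Polynomial bounds are known for data in smaller critical Besov spaces [D3]. For $p_*<p<3$, Yang [Y] proved scattering for data of finite weighted energy, without symmetry.

### New results

**Theorem 1.** *Consider (1.1) on $\Omega_1$ with $p>p_*$.*

*(a) Let $s_0\le s\le s_c$ and $s<1$. Every datum in $\mathcal H^s$ has a unique global solution, and this solution scatters. For data of norm at most $K$,*
$$\sup_{t\in\mathbb R}\|\vec u(t)-\vec{\tilde u}(t)\|_{\mathcal H^s}\le C(K)\,\|\vec u(0)-\vec{\tilde u}(0)\|_{\mathcal H^s}. \tag{1.2}$$

*(b) Let $0<s<s_0$. There are smooth data tending to $0$ in $\mathcal H^s$ whose solutions do not tend to $0$ in $C([0,t_0];\mathcal H^s)$ for any $t_0>0$.*

For $s=s_c$ and $3<p<5$, part (a) adds scattering and uniformity in time to the theorem of [X]. It also lowers the regularity to the optimal value, for instance from $\frac56$ to $\frac14$ when $p=4$, and from $\frac12$ to $\frac16$ when $p=3$. All powers $p\ge5$ are allowed.

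**Theorem 2.** *Theorem 1(a) also holds on $\mathbb R^3$ for $p_*<p<5$ and $s=s_c$. Uniqueness holds among solutions for which, on bounded time intervals, $|x|^{1-2s}|u|^{p+1}\in L^1_{t,x}$ if $p\le3$, and $u\in L^{2(p-1)}_{t,x}$ if $p>3$.*

**Theorem 3.** *In Theorem 1(a) or Theorem 2, let $s>s_1$ and $K=\|\vec u(0)\|_{\mathcal H^s}$. Then*
$$\iint|x|^{1-2s}|u|^{p+1}\,dx\,dt\le C(1+K)^{C},\qquad C=C(p,s).$$
*If $s>\frac12$ or $(p,s)=(3,\frac12)$, the right side can be replaced by $CK^{p+1}$. In particular,*
$$\|u\|_{L^4_{t,x}}\le C\|\vec u(0)\|_{\mathcal H^{1/2}}\qquad\text{when }p=3 .$$
*For $3<p<5$ and $s=s_c$, we have $\|u\|_{L^{2(p-1)}_{t,x}}\le C(1+K)^{(p-1)/2}$.*

On $\mathbb R^3$, the new points are the range $p<3$ and the bounds of Theorem 3. We make no claim for $p\le p_*$, for $s\ge1$, or for nonradial data.

### Method

We use the multiplier $r^\gamma(\partial_t+\partial_r)$ of Dafermos and Rodnianski [DR], which Yang [Y] applied to this equation; see also Shen [S]. We combine it with a high–low splitting in the spirit of Bourgain [B]. There are two new ingredients.

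First, at radius $r$ we subtract only the frequencies above $M/r$ of the incoming free wave. For $\gamma=2-2s$, the weighted energy of the remaining part is controlled by the $\dot H^s$ norm.

Second, for $p>3$ one error term cannot be bounded directly by the flux. We show that its coefficient is nearly polynomial on thin characteristic strips, and we make the subtracted wave orthogonal to polynomials.

Theorem 1(b) uses the concentrating data of Christ, Colliander and Tao [CCT], who identified $s_0$ as the local threshold in one dimension.

Implicit constants depend only on $p$ and $s$. By time reversal we consider only $t\ge0$.

## 2. Null coordinates and linear estimates

On $\Omega_R$, $R\in\{0,1\}$, set
$$h=ru,\qquad \tau=\tfrac12(t+r-R),\qquad y=\tfrac12(t-r+R),\qquad a=r^{1-p},\qquad d\mu=r^{-2}d\tau\,dy .$$
Then $r=R+\tau-y$, the region $t\ge0$ is $\mathcal D=\{|y|\le\tau\}$, and the equation is $h_{\tau y}=-aF(h)$. Integrals in $y$ at fixed $\tau$ are always restricted to $[-\tau,\tau]$.

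Multiplication by $r$, followed by odd extension in $r-R$, conjugates the radial Laplacian to the one-dimensional one. So the free waves are $h_f=f(\tau)-f(y)$. The map from $f$ to the Cauchy data is a constant multiple of an isometry from $\dot H^s(\mathbb R)$ onto $\mathcal H^s$.

Call the data *regular* if $f\in C_c^\infty(\mathbb R)$. Such data are dense. They have global classical solutions, compactly supported in space on bounded time intervals. For $R=0$ and $p<5$ this is Jörgens' theorem [J]. For $R=1$ it follows from d'Alembert's formula, because the energy bounds $\|h_r\|_{L^2}$, and hence bounds $h$ locally. Regular solutions satisfy
$$h(\tau,y)=h_f(\tau,y)-\int_{|y|}^{\tau}\int_{-\tau'}^{y}aF(h)\,dy'\,d\tau' . \tag{2.1}$$

Let $0<s<1$. Call $q\in[2,\infty]$ *$s$-admissible* if $\beta:=s-\frac12+\frac1q>0$. Let $\omega_q(\ell)=\sup_{|\theta|\le\ell}\|f(\cdot+\theta)-f\|_{L^q}$. For admissible $q$, the Besov embedding $\dot H^s\subset\dot B^\beta_{q,q}$ states that
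$$\sum_{\ell\in c2^{\mathbb Z}}\ell^{-\beta q}\omega_q(\ell)^q+\iint_{\mathbb R^2}\frac{|f(\tau)-f(y)|^q}{|\tau-y|^{1+\beta q}}\,d\tau\,dy\lesssim\|f\|_{\dot H^s}^q , \tag{2.2}$$
uniformly in $c>0$. For $q=\infty$ this is read as a Hölder bound. Since $r\ge\tau-y$, it follows that
$$\|r^{1/2-s}h_f\|_{L^q(\mu)}\lesssim\|f\|_{\dot H^s}. \tag{2.3}$$
For finite admissible $q$ we also have
$$\int_0^\infty|f(\tau)-f(-\tau)|^q\,\tau^{-\beta q}d\tau\lesssim\|f\|^q_{\dot H^s}. \tag{2.4}$$
To see this, add and subtract $f(y)$, average over $|y|<\tau$, and use (2.2).

Finally, if $R=1$, $s\ge s_0$ and $\delta>0$ is fixed, then
$$\|r^{1/2-s-\delta}h_f\|_{L^p(\mu)}\lesssim\|f\|_{\dot H^s}. \tag{2.5}$$
For $s>s_0$ this follows from (2.3). For $s=s_0$ the weight is $r^{-1-\delta p}d\tau\,dy$, and we use $\dot H^{s_0}(\mathbb R)\subset L^p$.

**Lemma 2.1.** *Let $\|\cdot\|_X$ be the norm of $h_f$ appearing in (2.3) with $q>2$, or the one in (2.5). Let $\tilde q$ be $(1-s)$-admissible. Suppose $d=re$ solves $d_{\tau y}=\mathcal F$, with the Dirichlet condition, for $t_0\le t\le t_1$. Then, with norms taken on this slab,*
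$$\|S(-t_1)\vec e(t_1)-S(-t_0)\vec e(t_0)\|_{\mathcal H^s}\lesssim\|r^{5/2-s}\mathcal F\|_{L^{\tilde q'}(\mu)},$$
$$\sup_t\|\vec e(t)\|_{\mathcal H^s}+\|d\|_X\lesssim\|\vec e(t_0)\|_{\mathcal H^s}+\|r^{5/2-s}\mathcal F\|_{L^{\tilde q'}(\mu)} .$$

*Proof.* The symplectic form puts $\mathcal H^s$ and $\mathcal H^{1-s}$ in duality. The pairing of the Duhamel integral with a free wave $h_\psi$ is a constant times $\iint(r^{5/2-s}\mathcal F)(r^{s-1/2}h_\psi)\,d\mu$. So the first estimate follows from (2.3) at regularity $1-s$.

Composing with (2.3) or (2.5) bounds the non-retarded Duhamel operator into $X$. By the Christ–Kiselev lemma [CK], a bound from $L_t^{q_1}$ to $L_t^{q_2}$ with $q_1<q_2$ passes to the retarded operator. This applies because $\tilde q'\le2$ and the exponent of $X$ exceeds $2$. ∎

## 3. The decomposition

In Sections 3–5, $(R,p,s)$ is as in Theorem 1(a) or Theorem 2, and $h$ is a regular solution with $\|f\|_{\dot H^s}\le K$.

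### Exponents

There are two cases.

* **Case I:** $s>s_1$. Put $\sigma=s$.
* **Case II:** $s_0\le s\le s_1$, so that $R=1$. Fix $\sigma$ with $s_1<\sigma<\min(\frac12,s_c)$.

Set $\alpha=\sigma-\frac12$, $\gamma=1-2\alpha$ and $\kappa=r^{(p-1)(\sigma-s_c)}$. Then
$$-\tfrac1{p+1}<\alpha<\tfrac12,\qquad 0<\gamma<\tfrac{p+3}{p+1}<p-1,\qquad \kappa\le1,\qquad a=\kappa r^{-2-(p-1)\alpha}. \tag{3.1}$$

### Parameters

Let $\varepsilon_0=\varepsilon_0(p,s)\le\frac18$ be small, to be fixed later. Implicit constants in Sections 3–5 do not depend on it. We choose $A\ge1$ and $\varepsilon\le\varepsilon_0$, and put
$$E=A^{p+1},\qquad N=A^{p-1},\qquad M=N/\varepsilon,\qquad\text{so that}\quad A^{2p}/M=\varepsilon E .$$
We require
$$K\le\varepsilon_0A,\qquad KM^{1/2-s}\le\varepsilon A,\qquad\text{and, in Case II,}\quad K^p\le\varepsilon^pA. \tag{3.2}$$
If $p>3$ we also require
$$\varepsilon^{j-1}\le M^{-1}\quad\text{for an integer } j=j(p,s)\ge2. \tag{3.3}$$
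The following choices work, with $C_0$ large depending on $p,s,\varepsilon_0$.

* If $(p,s)=(3,\frac12)$, take $A=C_0(1+K)$ and $\varepsilon=\varepsilon_0$.
* If $s>\frac12$, take $A=C_0(1+K)$ and $\varepsilon=A^{-\theta}$ with $\theta=(p-1)(s-\frac12)$. Then $M^{1/2-s}\le\varepsilon$.
* Otherwise take $A=C_0(1+K)^{2p}$ and $\varepsilon=A^{-\theta}$ with $\theta=\frac1{2(p+1)}$. Then $\varepsilon^{-1}M^{1/2-s}\le\varepsilon^{-1}M^{1/p}=A^{1-1/(2p)}$ and $\varepsilon^pA\ge A^{1/2}$.

In the last two cases any integer $j\ge2+(p-1)/\theta$ gives (3.3). If $p>3$, let $n$ be the integer from Lemma 5.1, which depends only on $j$. If $p\le3$, let $n=0$.

### Smoothing the incoming wave

Below, $\lambda$ ranges over $2^{\mathbb Z}$ if $R=0$, and over $\{1,2,4,\dots\}$ if $R=1$. Fix a smooth $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{\lambda\in 2^{\mathbb Z}}\chi(r/\lambda)=1$. For $r\ge1$ only $\lambda\ge1$ contribute.

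Given $\lambda$, let $\ell=\lambda/M$. The *grid intervals* are $[\tau_0,\tau_0+\ell)$ with $\tau_0\in\ell\mathbb Z$. Fix $\psi_0,\dots,\psi_n\in C_c^\infty(0,1)$ with $\int\psi_i(x)x^l\,dx=\delta_{il}$ for $0\le i,l\le n$. On each grid interval define
$$\Pi\eta(\tau)=\sum_i\psi_i\Big(\frac{\tau-\tau_0}{\ell}\Big)\int_0^1\eta(\tau_0+\ell x)\,x^i\,dx .$$
With a standard mollifier $\phi_\ell$ at scale $\ell$, put
$$f_\lambda=\phi_\ell*f+\Pi(f-\phi_\ell*f),\qquad w_\lambda=f-f_\lambda .$$
Then *$w_\lambda$ is orthogonal to polynomials of degree at most $n$ on every grid interval*. The operators $\Pi$ and $\ell\,\partial_\tau\Pi$ are bounded on every $L^q$, so
$$\|w_\lambda\|_q+\ell\|f_\lambda'\|_q\lesssim\omega_q(\ell),\qquad \|f_\lambda\|_p+\ell^{1/p}\|f_\lambda\|_\infty\lesssim\|f\|_p. \tag{3.4}$$
Define
$$w=\sum_\lambda\chi(r/\lambda)w_\lambda(\tau),\qquad \varphi=f(\tau)-w=\sum_\lambda\chi(r/\lambda)f_\lambda(\tau),$$
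$$W_\lambda=\lambda^{-\alpha}w_\lambda,\qquad U_\lambda=\lambda^{1-\alpha}|f_\lambda'|+|W_\lambda| .$$
Since $\varphi_\tau=\sum_\lambda\big(\chi(r/\lambda)f'_\lambda-\lambda^{-1}\chi'(r/\lambda)w_\lambda\big)$, we have
$$r^{1-\alpha}|\varphi_\tau|+r^{2-\alpha}|\varphi_{\tau y}|\lesssim\sum_{r/2\le\lambda\le2r}U_\lambda(\tau). \tag{3.5}$$
For a family $x_\bullet=(x_\lambda(\tau))_\lambda$, write
$$\|x_\bullet\|_{(q)}^q=\sum_\lambda\int|x_\lambda|^q\,\frac{d\tau}\lambda .$$

**Lemma 3.1.** *If $q<\infty$ is $s$-admissible, or if $q=p$, then $\|W_\bullet\|^q_{(q)}\lesssim A^q/M$. Also $\|U_\bullet\|_{(2)}^2\lesssim\varepsilon E$. In Case II, $\|(\lambda^{\delta_0}W_\lambda)_\lambda\|_{(p)}^p\lesssim A^p/M$ for $\delta_0=(\sigma-s)/2$.*

*Proof.* We always have $\lambda^{-\alpha}\le\lambda^{1/2-s}$. For admissible $q$, (3.4), (2.2) and (3.2) give
$$\|W_\bullet\|_{(q)}^q\lesssim M^{-\beta q}K^q=M^{-1}(KM^{1/2-s})^q\le(\varepsilon A)^q/M .$$
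In the same way, $\|U_\bullet\|_{(2)}^2\lesssim M\varepsilon^2A^2=\varepsilon E$.

In Case I, $p$ is admissible. In Case II, $\omega_p(\ell)\lesssim\ell^{s-s_0}K$. So the last quantity in the lemma is at most a constant times $M^{-1}(KM^{1/2-s})^p\sum_{\lambda\ge1}\lambda^{p(\delta_0+s-\sigma)}$, and this sum converges. ∎

### The remainder

In Case I let $b=0$. In Case II the $\dot H^s$ norm does not control $f$ in $L^{p+1}_{\rm loc}$ in general, so we also remove the large values of the outgoing wave. Use a smooth Fourier cutoff at frequency $1$ to write
$$f=f^{\rm lo}+f^{\rm hi},\qquad \|f^{\rm lo}\|_{\dot H^\sigma}+\|f^{\rm hi}\|_{L^p}\lesssim K,$$
and let $b=\operatorname{sgn}(f^{\rm hi})(|f^{\rm hi}|-A^p)_+$. In both cases define
$$v=h-w+b(y),\qquad k(\tau,y)=\int_{-\tau}^yaF(v)\,dy',$$
$$V=r^{-\alpha}v,\qquad W=r^{-\alpha}w,\qquad B=r^{-\alpha}b(y),\qquad Z=r^{1-\alpha}k .$$
Thus $r^{-\alpha}h=V+W-B$ and $aF(v)=\kappa r^{\alpha-2}F(V)$. By (2.1),
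$$v_\tau=-k+g,\qquad g=\varphi_\tau-\int_{-\tau}^ya\big(F(h)-F(v)\big)\,dy'. \tag{3.6}$$
Write $\int_\partial$ for an integral over the boundary $\{\tau=|y|,\ r>0\}$.

**Lemma 3.2.** *We have $\int_\partial|V|^p\,dy/r\lesssim K^p$ and $\int_\partial|V|^{p+1}dy/r\lesssim\varepsilon_0E$.*

*Proof.* Let $q\in\{p,p+1\}$, so that $1+\alpha q>0$. For any functions $x_\lambda$,
$$\int_\partial\Big|r^{-\alpha}\sum_\lambda\chi(r/\lambda)x_\lambda(\tau)\Big|^q\frac{dy}r\lesssim\sum_\lambda\lambda^{-1-\alpha q}\|x_\lambda\|_q^q. \tag{3.7}$$
In Case I, $v=h_f-w$ on the boundary, and $h_f=0$ for $y=\tau$. So (2.4), (3.7), (3.4) and (2.2) bound the integral by $CK^q$.

In Case II, indicating the linear dependence on $f$, we have on the boundary
$$v=\big(h_{f^{\rm lo}}-w[f^{\rm lo}]\big)+\varphi[f^{\rm hi}]-(f^{\rm hi}-b)(y).$$
The first term contributes $O(K^q)$, by the same argument at regularity $\sigma$. The functions $(f^{\rm hi})_\lambda$ and $f^{\rm hi}-b$ are $O(K)$ in $L^p$ and $O(A^p)$ in $L^\infty$. Here we use (3.4) and $KM^{1/p}\le KM^{3/2-s}\le A^p$. By (3.7) and $r\ge1$, the last two terms contribute $O(K^pA^{p(q-p)})$. Now apply (3.2). ∎

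Define
$$H(\tau)=\int\kappa|V|^{p+1}\frac{dy}r=\int r^\gamma a|v|^{p+1}dy,$$
$$D(T)=\iint_{\tau\le T}\big(\kappa|V|^{p+1}+Z^2\big)\,d\mu+R\int_0^TZ(\tau,\tau)^2d\tau .$$

**Proposition 3.3.** *If $\varepsilon_0$ is small enough, then $\sup_\tau H(\tau)+D(\infty)\le E$.*

## 4. Proof of Proposition 3.3

When $R=0$, for bounded $\tau$ we have $v,w=O(r)$, $k,g=O(1)$ and $g_y=O(1/r)$, with constants depending on the solution. Since $\gamma>0$, the integrals below converge and there is no boundary term at $r=0$.

The function $T\mapsto\sup_{\tau\le T}H+D(T)$ is continuous, nondecreasing, and zero at $T=0$. It therefore suffices to prove
$$\sup_{\tau\le T}H(\tau)+D(T)\le E\quad\Longrightarrow\quad H(T)+D(T)\lesssim\varepsilon_0^{1/2}E. \tag{4.1}$$
Assume the left side of (4.1), and restrict all integrals to $0\le\tau\le T$.

**Step 1: notation and elementary bounds.** Define
$$\langle\psi\rangle_\lambda(\tau)=\int_{\lambda/2\le r\le2\lambda}\kappa|\psi|\frac{dy}r,\qquad(\mathcal Sx)_\lambda=\sum_{\lambda'\ge\lambda/8}(\lambda/\lambda')^{1-\alpha}|x_{\lambda'}| .$$
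Hölder's inequality gives
$$\langle|V|^q\rangle_\lambda\lesssim A^q\quad(0\le q\le p+1),\qquad\|\langle\psi\rangle\|_{(q)}^q\lesssim\iint\kappa|\psi|^qd\mu\quad(q\ge1). \tag{4.2}$$
Splitting into dyadic shells gives
$$\lambda^{1-\alpha}\int_{r\ge\lambda/4}\kappa r^{\alpha-2}|\psi|\,dy\lesssim(\mathcal S\langle\psi\rangle)_\lambda. \tag{4.3}$$
By Young's inequality, $\mathcal S$ is bounded for $\|\cdot\|_{(q)}$ when $q(1-\alpha)>1$. This holds for $q=2$, and also for $q=1$ if $\alpha<0$. At fixed $\tau$, $\mathcal S$ is bounded on $\ell^2$ and $\ell^\infty$. In particular,
$$|Z|\lesssim A^p. \tag{4.4}$$
We measure errors by
$$[x]=\sum_\lambda\int\min\big(x_\lambda^2,\,A^p|x_\lambda|\big)\frac{d\tau}\lambda\le\min\big(\|x\|_{(2)}^2,\ A^p\|x\|_{(1)}\big).$$
This quantity is monotone in $|x|$ and satisfies $[x+x']\le4[x]+4[x']$.

**Step 2: the forcing term.** Let $\Theta=|V|^{p-1}|B|+|B|^p$. Since $p>2$,
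$$\begin{aligned}|F(V+W-B)-F(V)|&\lesssim|V|^{p-1}|W|+|W|^p+\Theta,\\ |F(V+W-B)-F(V)-F'(V)W|&\lesssim|V|^{p-2}W^2+|W|^p+\Theta .\end{aligned} \tag{4.5}$$
In Case I, $\Theta=0$. In Case II, integration in $\tau$ gives $\|B\|_{L^q(\mu)}\lesssim\|b\|_q$ for $1\le q\le p$. Also $\int|b|^{(p+1)/2}\lesssim A^{-p(p-1)/2}K^p$, because $b$ vanishes where $|f^{\rm hi}|\le A^p$. By Hölder's inequality and (3.2),
$$\iint\kappa\Theta\,d\mu\lesssim A^{p-1}\|b\|_{(p+1)/2}+\|b\|_p^p\lesssim A^{\frac{p-1}{p+1}}K^{\frac{2p}{p+1}}+K^p\lesssim\varepsilon A. \tag{4.6}$$

Let $g^*_\lambda(\tau)=\lambda^{1-\alpha}\sup_{y:\,r\ge\lambda/4}|g(\tau,y)|$. We claim that
$$[g^*]\lesssim\varepsilon E. \tag{4.7}$$
By (3.5), (3.6), (4.3) and (4.5),
$$g^*\lesssim\mathcal S\big(U_\bullet+\langle|V|^{p-1}W\rangle+\langle|W|^p\rangle+\langle\Theta\rangle\big).$$
On the shell of radius $\lambda$ we have $|W|\lesssim\sum_{\lambda/4\le\lambda'\le4\lambda}|W_{\lambda'}(\tau)|$. We estimate the terms using Lemma 3.1 and (4.2).

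* The first two contribute at most a constant times $\|U_\bullet\|_{(2)}^2+N^2\|W_\bullet\|_{(2)}^2\lesssim\varepsilon E$.
* If $\alpha<0$, the last two contribute at most a constant times $A^p(\|W_\bullet\|^p_{(p)}+\varepsilon A)\lesssim\varepsilon E$.
* If $\alpha\ge0$, we are in Case I and $2p$ is admissible. The last two then contribute at most a constant times $\|W_\bullet\|_{(2p)}^{2p}\lesssim\varepsilon E$.

This proves (4.7).

**Step 3: the energy identity.** Differentiate $H$, using $k_y=aF(v)$ and (3.6), and integrate in $\tau$:
$$H(T)+(p-1-\gamma)\iint\kappa|V|^{p+1}d\mu=\int_\partial\kappa|V|^{p+1}\frac{dy}r+(p+1)\iint r^\gamma k_y(g-k)\,dy\,d\tau .$$
Since $k(\tau,-\tau)=0$ and $r_y=-1$,
$$\int r^\gamma k_y(g-k)\,dy=R\big(kg-\tfrac12k^2\big)\big|_{y=\tau}+\gamma\int r^{\gamma-1}\big(kg-\tfrac12k^2\big)dy-\int r^\gamma kg_y\,dy .$$
Here $r^{\gamma-1}k^2=r^{-2}Z^2$ and $g_y=\varphi_{\tau y}-a(F(h)-F(v))$. By (3.1) and Lemma 3.2,
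$$H(T)+D(T)\lesssim\varepsilon_0E+I_1+I_2+|J|,$$
where
$$\begin{aligned}I_1&=R\int|kg|(\tau,\tau)\,d\tau+\iint|Z|\big(r^{1-\alpha}|g|+r^{2-\alpha}|\varphi_{\tau y}|\big)d\mu,\\ I_2&=\iint\kappa|Z|\,\big|F(V+W-B)-F(V)-F'(V)W\big|\,d\mu,\\ J&=\iint\kappa ZF'(V)W\,d\mu .\end{aligned}$$

By (4.4), for every $x\ge0$,
$$|Z|x\lesssim\varepsilon^{1/2}Z^2+\varepsilon^{-1/2}\min(x^2,A^px).$$
Together with (3.5), (4.7) and Lemma 3.1, this gives
$$I_1\lesssim\varepsilon^{1/2}D(T)+\varepsilon^{-1/2}\big([g^*]+[U_\bullet]\big)\lesssim\varepsilon^{1/2}E .$$
By (4.2) and (4.4)–(4.6),
$$I_2\lesssim A^p\big(A^{p-2}\|W_\bullet\|_{(2)}^2+\|W_\bullet\|_{(p)}^p+\varepsilon A\big)\lesssim\varepsilon E .$$
Since $N\|W_\bullet\|_{(2)}\lesssim(\varepsilon E)^{1/2}$, the implication (4.1) follows once we show
$$|J|\lesssim E^{1/2}N\|W_\bullet\|_{(2)}. \tag{4.8}$$

If $p\le3$, then $2p-2\le p+1$. So (4.2) gives $\iint\kappa|V|^{2p-2}W^2d\mu\lesssim N^2\|W_\bullet\|^2_{(2)}$, and (4.8) follows from Cauchy–Schwarz. The case $p>3$ is proved next.

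## 5. Proof of (4.8) for $p>3$

We keep the hypothesis of (4.1). Given $\lambda$, divide all lengths and times by $\lambda$, and replace
$$v,\ k,\ g,\ a\qquad\text{by}\qquad\lambda^{-\alpha}v,\quad\lambda^{1-\alpha}k,\quad\lambda^{1-\alpha}g,\quad\lambda^{2+(p-1)\alpha}a .$$
This preserves the definition of $k$, the equation $v_\tau=-k+g$, and $H=\int r^\gamma a|v|^{p+1}dy$. In the rescaled variables the grid intervals have length $1/M$, and $a=cr^{1-p}$ with a constant $c\le1$. Hence
$$\int_{r\ge1/4}a(|v|+A)^q\,dy\lesssim A^q\qquad(0\le q\le p+1). \tag{5.1}$$

In these variables, put $v^\partial(y)=v(|y|,y)$ and $g^*=\sup_{r\ge1/4}|g|$, and define
$$m(\tau)=\int_{r\ge1/4}a|v|^p\,dy,\qquad\Sigma(\tau)=\int r^\gamma\chi(r)\,a\,kF'(v)\,dy,$$
$$\Gamma(\tau)=g^*+\int_{r\ge1/4}a|k|\,dy+\frac mM+\int_{r\ge1/4,\ \tau-|y|\le1/M}a|v^\partial|^p\,dy .$$
By (5.1), $|k|\le m\lesssim A^p$ where $r\ge\frac14$, and $|\Sigma|\lesssim NA^p$.

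**Lemma 5.1.** *There is an integer $n$, depending only on $j$, with the following property. Let $I=[\tau_0,\tau_0+1/M)$ be a grid interval with $0\le\tau_0<T$. Put $I'=I\cap[0,T]$ and $\bar\Gamma=M\int_{I'}\Gamma\,d\tau$. Then some polynomial $P$ of degree at most $n$ satisfies*
$$|\Sigma-P|\lesssim N\min(\Gamma+\bar\Gamma,A^p)\quad\text{on }I'. \tag{5.2}$$
*If $T\in I$, then also*
$$|\Sigma|\lesssim N\big(m(T)+\min(\bar\Gamma,A^p)\big)\quad\text{on }I'. \tag{5.3}$$

*Proof.* If $\bar\Gamma>A^p$, both claims are immediate with $P=0$. Assume $\bar\Gamma\le A^p$.

*The increment of $v$.* Let $r_0(y)$ and $a_0(y)$ be the expressions for $r$ and $a$ at $\tau=\tau_0$. For $\tau\in I'$ put
$$Y_\tau=\{|y|\le\tau:\ r_0(y)\ge\tfrac14\},\qquad Y=Y_{\tau_0}.$$
The sets $Y_\tau$ increase with $\tau$. Each is an initial segment of $[-\tau,\tau]$, and it contains all points of that interval where $\chi(r)\ne0$. On $Y_\tau$ we have $r\ge\frac14$ and $a=a_0(1+O(1/M))$.

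For $y\in Y_\tau$ write
$$v=v_0(y)+z(\tau,y),\qquad v_0(y)=v(\max(\tau_0,|y|),y).$$
Integrating $v_\tau=-k+g$ gives $|z|\le\int_{I'}(m+g^*)\,d\tau$. Integrating the same equation against $a_0\,dy$, in absolute value, gives a second bound. Altogether,
$$|z|\lesssim\min(\varepsilon A,\bar\Gamma),\qquad\int_{Y_\tau}a|z|\,dy\lesssim\bar\Gamma/M. \tag{5.4}$$
In particular $|z|\le A/2$ when $\varepsilon_0$ is small.

If $T\in I$, then on $Y_\tau$
$$|v(\tau,y)|^p\lesssim|v(T,y)|^p+N|z(\tau,y)|+N|z(T,y)| .$$
Since $|\Sigma(\tau)|\lesssim N\int_{Y_\tau}a|v|^pdy$, this and (5.4) prove (5.3).

*The edges.* On $Y_\tau\setminus Y$ we have $v_0=v^\partial$ and $\tau-|y|\le1/M$. There,
$$|v|^p\lesssim|v^\partial|^p+N|z|,\qquad |v|^{p-1}\lesssim N+|v^\partial|^p/A .$$
Using (5.4) and $|k|\lesssim A^p$, we get
$$\int_{Y_\tau\setminus Y}a|v|^pdy\lesssim\Gamma+\bar\Gamma,\qquad\int_{Y_\tau\setminus Y}a|k||v|^{p-1}dy\lesssim N\Gamma. \tag{5.5}$$

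*A polynomial nonlinearity.* For $y\in Y$ let $\rho(y)=|v_0(y)|+A$. If $|v_0(y)|\ge A$, let $\Phi_y(\zeta)$ be the Taylor polynomial of degree $j$ of $\zeta\mapsto F(v_0(y)+\zeta)$ at $0$. Otherwise let $\Phi_y$ be the constant $F(v_0(y))$. For $|\zeta|\le A/2$,
$$|\Phi_y^{(i)}(\zeta)|\lesssim\rho^{p-i}\qquad(i=0,1,2). \tag{5.6}$$
Where $|v_0|\ge A$, Taylor's theorem, (5.4) and (3.3) give, for $i=0,1$,
$$|F^{(i)}(v)-\Phi_y^{(i)}(z)|\lesssim\rho^{p-1-i}(|z|/\rho)^{j-i}|z|\lesssim\rho^{p-1-i}\,\bar\Gamma/M. \tag{5.7}$$
Where $|v_0|<A$,
$$|F(v)-\Phi_y(z)|\lesssim N|z|,\qquad|F'(v)-\Phi'_y(z)|\lesssim N. \tag{5.8}$$

*Picard iteration.* For measurable $\zeta$ on $I'\times Y$ with $\sup|\zeta|\le A/2$, define
$$\mathcal K[\zeta](\tau,y)=\int_{-\tau_0}^ya_0(y')\,\Phi_{y'}(\zeta(\tau,y'))\,dy',\qquad\mathcal P[\zeta]=-\int_{\tau_0}^\tau\mathcal K[\zeta]\,d\tau' .$$
By (5.6) and (5.1) at $\tau_0$, the map $\mathcal K$ is bounded by $CA^p$ and has Lipschitz constant $CN$ in the supremum norm. So $\mathcal P$ is bounded by $C\varepsilon A$ and has Lipschitz constant $C\varepsilon$. For small $\varepsilon_0$ it is a contraction of the ball $\sup|\zeta|\le A/2$.

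We compare $k$ with $\mathcal K[z]$. The edge contribution is bounded by (5.5). Replacing $a$ by $a_0$ costs $O(m/M)$. Replacing $F(v)$ by $\Phi_y(z)$ costs $O(N\bar\Gamma/M)$, by (5.7), (5.8) and (5.4). Thus
$$|k-\mathcal K[z]|\lesssim\Gamma+\bar\Gamma\quad\text{on }I'\times Y,$$
and consequently $\sup|z-\mathcal P[z]|\lesssim\bar\Gamma/M$.

Let $\zeta=\mathcal P^j[0]$ be the $j$-th iterate. By the contraction property, (5.4) and (3.3),
$$\sup|z-\zeta|\lesssim\bar\Gamma/M+\varepsilon^j\sup|z|\lesssim\bar\Gamma/M,\qquad|k-\mathcal K[\zeta]|\lesssim\Gamma+\bar\Gamma. \tag{5.9}$$
The map $\mathcal P$ sends polynomials in $\tau$ of degree $\nu$, with $y$-dependent coefficients, to such polynomials of degree at most $j\nu+1$. Therefore
$$P(\tau)=\int_Yr_0^\gamma\chi(r_0)\,a_0\,\mathcal K[\zeta]\,\Phi_y'(\zeta)\,dy$$
is a polynomial whose degree is bounded in terms of $j$. Also $|P|\lesssim NA^p$ on $I'$.

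We pass from $\Sigma$ to $P$ in five steps.

1. Discarding $Y_\tau\setminus Y$ costs $O(N\Gamma)$, by (5.5).
2. Freezing $r^\gamma\chi(r)a$ at $\tau_0$ costs $O(Nm/M)$.
3. Replacing $F'(v)$ by $\Phi_y'(z)$ costs $O\big(N\int_Ya|k|\,dy+A^{2p-2}\bar\Gamma/M\big)$, by (5.7) and (5.8).
4. Replacing $\Phi'_y(z)$ by $\Phi'_y(\zeta)$ costs $O(A^{2p-2}\bar\Gamma/M)$, by (5.6) and (5.9).
5. Replacing $k$ by $\mathcal K[\zeta]$ costs $O(N(\Gamma+\bar\Gamma))$, by (5.6) and (5.9).

Since $A^{2p-2}/M\le N$, every cost is $O(N(\Gamma+\bar\Gamma))$. Together with $|\Sigma|+|P|\lesssim NA^p$, this proves (5.2). ∎

We return to the original variables. Write $m_\lambda,\Sigma_\lambda,\Gamma_\lambda$ for the functions above, regarded as functions of the original $\tau$. Scaling gives
$$J=\iint r^\gamma a\,kF'(v)\,w\,dy\,d\tau=\sum_\lambda\int_0^TW_\lambda\Sigma_\lambda\frac{d\tau}\lambda .$$

**Lemma 5.2.** *We have $[\Gamma_\bullet]\lesssim E$ and $\sum_\lambda m_\lambda(T)^2\lesssim NE$.*

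*Proof.* We treat the four terms of $\Gamma$. The first is covered by (4.7).

The second term equals $\int_{r\ge\lambda/4}\kappa(\lambda/r)^{2+(p-2)\alpha}|Z|\,dy/r$. It is $O(\mathcal S\langle Z\rangle)$, because $2+(p-2)\alpha\ge1-\alpha$. So its squared $\|\cdot\|_{(2)}$ norm is $O(E)$.

For the third term, $m_\bullet\lesssim\mathcal S\langle|V|^p\rangle$, and
$$\langle|V|^p\rangle^2\le\langle|V|^{p-1}\rangle\langle|V|^{p+1}\rangle\lesssim N\langle|V|^{p+1}\rangle .$$
Hence $\|m_\bullet/M\|_{(2)}^2\lesssim ND(T)/M^2\le E$. The same inequalities give $\sum_\lambda m_\lambda(T)^2\lesssim NH(T)\le NE$.

In the fourth term, the radius $r^\partial(y)$ of the boundary point $(|y|,y)$ satisfies $\lambda/8\le r^\partial\le r$. Each $y$ contributes only for $\tau$ in an interval of length $\lambda/M$. By Lemma 3.2, the $\|\cdot\|_{(1)}$ norm of this term is at most a constant times
$$\frac1M\int_\partial\sum_{\lambda\le8r}(\lambda/r)^{1-\alpha}|V|^p\frac{dy}r\lesssim\frac{K^p}M .$$
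Its contribution to $[\Gamma_\bullet]$ is therefore $O(A^{2p}/M)=O(\varepsilon E)$. ∎

Let $P_\lambda$ be the polynomial of Lemma 5.1 on each grid interval contained in $[0,T)$. Let $P_\lambda=0$ on the grid interval containing $T$. By the orthogonality of $w_\lambda$,
$$J=\sum_\lambda\int_0^TW_\lambda(\Sigma_\lambda-P_\lambda)\frac{d\tau}\lambda .$$
Split $\Gamma$ according to whether $\Gamma\le A^p$, and apply Cauchy–Schwarz to the first part. This shows
$$\min(\bar\Gamma,A^p)^2\le2|I|^{-1}\int_{I'}\min(\Gamma^2,A^p\Gamma)\,d\tau .$$
Lemmas 5.1 and 5.2 now give
$$\|\Sigma_\bullet-P_\bullet\|_{(2)}^2\lesssim N^2\Big([\Gamma_\bullet]+\frac1M\sum_\lambda m_\lambda(T)^2\Big)\lesssim N^2E .$$
Cauchy–Schwarz proves (4.8). This completes the proof of Proposition 3.3, and we fix $\varepsilon_0$. ∎

## 6. Proofs of the theorems

### Bounds for regular solutions

Let $G_u=r^2|u|^{p-1}=\kappa|r^{-\alpha}h|^{p-1}$.

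In Case I, $r^{-\alpha}h=V+W$ and $p+1$ is admissible. By Proposition 3.3 and Lemma 3.1,
$$\frac1{8\pi}\iint_{t\ge0}|x|^{1-2s}|u|^{p+1}dx\,dt=\iint\kappa|r^{-\alpha}h|^{p+1}d\mu\lesssim A^{p+1}. \tag{6.1}$$
Hence $\|G_u\|_{L^{(p+1)/(p-1)}(\mu)}\lesssim N$.

Suppose also that $s>\frac12$, so that $p>3$ and $\alpha>0$. Then $|W|\lesssim KM^{1/2-s}\le A$, by (3.4) with $q=\infty$. As for (4.4), we get $\int_{-\tau}^ya|h|^pdy'\lesssim A^pr^{\alpha-1}$. Now (2.1) and (2.3) give $|h|\lesssim A^pr^\alpha$. Therefore
$$\frac1{8\pi}\iint_{t\ge0}|u|^{2(p-1)}dx\,dt=\|G_u\|_{L^2(\mu)}^2\lesssim A^{p(p-3)+p+1}=A^{(p-1)^2}. \tag{6.2}$$

In Case II, Lemma 3.1 gives $\|r^{\delta_0}W\|_{L^p(\mu)}\lesssim A$. Also $\|r^{\delta_0}B\|_{L^p(\mu)}\lesssim K$, since $\delta_0<\sigma-s_0=\alpha+\frac1p$. With $\delta=(p-1)\delta_0$, Proposition 3.3 yields
$$G_u\le G_1+r^{-\delta}G_2,\qquad\|G_1\|_{L^{(p+1)/(p-1)}(\mu)}+\|G_2\|_{L^{p/(p-1)}(\mu)}\lesssim N. \tag{6.3}$$

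### The difference estimate

Let $u,\tilde u$ be regular solutions with data of norm at most $K$. Then $d=h-\tilde h$ solves $d_{\tau y}=\mathcal F$, where
$$|r^{5/2-s}\mathcal F|\lesssim(G_u+G_{\tilde u})\,|r^{1/2-s}d| .$$
Apply Lemma 2.1 and Hölder's inequality with the following exponents.

* If $s>\frac12$, use (6.2), with $q=\infty$ and $\tilde q=2$.
* If $s_1<s\le\frac12$, use (6.1), with $q=\tilde q=p+1$.
* If $s\le s_1$, split $\mathcal F$ according to (6.3). For the $G_1$ part take $\frac1p<\frac1q<\min(\frac12,\frac2{p+1})$ and $\frac1{\tilde q}=\frac2{p+1}-\frac1q$. For the $G_2$ part use the norm (2.5) and $\tilde q=\infty$. Let $X$ be the sum of the two norms.

On any bounded slab $[t_0,t_1]$ we obtain
$$\sup_t\|\vec u-\vec{\tilde u}\|_{\mathcal H^s}+\|d\|_X\lesssim\|(\vec u-\vec{\tilde u})(t_0)\|_{\mathcal H^s}+\eta\|d\|_X. \tag{6.4}$$
Here $\eta$ is the sum of the relevant norms of the potentials on the slab. The norm $\|d\|_X$ is finite, since $d=O(r)$ has bounded support there.

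The potentials are measured in Lebesgue spaces with finite exponents. So $[0,\infty)$ splits into at most $C(K)$ intervals on which $\eta$ is small enough to absorb the last term of (6.4). Iterating proves (1.2).

The iteration also bounds $\|d\|_X$ and the norms of $\mathcal F$ on $[0,\infty)$ by the right side of (1.2). In Case I, one more application of Lemma 2.1 gives
$$\|r^{1/2-s}d\|_{L^{p+1}(\mu)}\le C(K)\|\vec u(0)-\vec{\tilde u}(0)\|_{\mathcal H^s}. \tag{6.5}$$
Now take $\tilde u=0$. Since $\tilde q'<\infty$, the first estimate of Lemma 2.1 shows that $S(-t)\vec u(t)$ is Cauchy as $t\to\infty$. Thus regular solutions scatter.

### Existence and scattering in Theorems 1(a) and 2

Approximate a datum in $\mathcal H^s$ by regular data. By (1.2), the solutions $\vec u_i$ converge in $\mathcal H^s$, uniformly in $t\in\mathbb R$, to some $\vec u$.

They also converge in $L^p_{\rm loc}$ up to the boundary. For $R=1$ this follows from the one-dimensional Sobolev embedding, as $s\ge s_0$. For $R=0$, (6.5) gives $\iint|x|^{1-2s}|u_i-u|^{p+1}\,dx\,dt\to0$, and Hölder's inequality applies because $(1-2s)p<3$.

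So $u$ is a global solution. The bounds (1.2), (6.1), (6.2) and (6.5) pass to the limit. The function $S(-t)\vec u(t)$ is a uniform limit of functions that converge as $t\to\pm\infty$. Hence $u$ scatters.

### Uniqueness

For $R=0$, Lemma 2.1 gives (6.4) for any two solutions in the stated class. The norm $\|d\|_X$ is finite by assumption if $p\le3$, and by (2.3) with $q=\infty$ if $p>3$. Taking short slabs gives uniqueness.

For $R=1$, any solution has $F(h)\in L^1_{\rm loc}$. Its odd extension solves the one-dimensional equation in distributions, so (2.1) holds almost everywhere. For two solutions with the same data, $\Delta(T)=\operatorname{ess\,sup}_{\tau\le T}|h-\tilde h|$ is therefore finite, and
$$\Delta(T)\lesssim\int_0^T\Delta(\tau)\int\big(|h|^{p-1}+|\tilde h|^{p-1}\big)\,dy\,d\tau .$$
Gronwall's inequality gives $\Delta=0$. Theorems 1(a) and 2 are proved. ∎

### Proof of Theorem 3

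Insert the values of $A$ from Section 3 into (6.1) and (6.2). This gives every claim except the bound $CK^{p+1}$ for $K\le1$. That bound follows from (6.5) with $\tilde u=0$, since $\kappa\le1$. ∎

### Proof of Theorem 1(b)

Fix $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\psi\not\equiv0$. Put $f_i(\tau)=i^{1/p}\psi(i(\tau-1))$. Then $\|f_i\|_{\dot H^s}=c\,i^{s-s_0}\to0$, while $\|f_i\|_{\dot H^{s_0}}$ is constant.

By part (a) at regularity $s_0$, the solutions $h_i$ are bounded in $L^p_{\rm loc}$. By (2.1), the functions $z_i=h_i-h_{f_i}$ are locally bounded, uniformly in $i$.

Suppose that $\vec u_i\to0$ in $C([0,t_0];\mathcal H^s)$. On this slab, $h_i$ and $h_{f_i}$ tend to $0$ in $L^2_{\rm loc}$. So $z_i\to0$ in $L^2_{\rm loc}$, and by boundedness also in $L^p_{\rm loc}$. It follows that $F(h_i)-F(h_{f_i})\to0$ in $L^1_{\rm loc}$.

Choose a test function $\phi\ge0$ supported in $\{0<t<t_0,\ y<0\}$ that does not vanish identically on $\{\tau=1\}$. On its support, $h_{f_i}=f_i(\tau)$. The equation gives
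$$0=-\lim_{i\to\infty}\iint h_i\,\phi_{\tau y}\,d\tau\,dy=\lim_{i\to\infty}\iint aF(h_i)\,\phi\,d\tau\,dy=\|\psi\|_p^p\int(a\phi)(1,y)\,dy>0 .$$
This is a contradiction. ∎
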